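\documentclass[]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{{|#1\rangle}}
\newcommand{\bra}[1]{{\langle#1|}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\artanh}{\mathrm{artanh}\,}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\sv}{\boldsymbol{\sigma}}
\begin{document}

\title{Sharp Bounds between Contextuality and Quantum Discord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
A two-qubit state without discord passes Peres's product test of non-contextuality, but so do some discordant states. We show that these exceptions survive optimization over all local bases, contrary to a recent conclusion drawn from random sampling. They disappear once the identity is admitted as an observable of the unmeasured qubit. The largest violation $K$ of the test then controls the discord $D$ of every two-qubit state: $K^2/6\le D\le 3K^{2/3}[1+\ln(1/K)]^{1/3}$. The constant on the left and the order on the right are optimal. We also find the exact minimum of discord at a given concurrence. This proves a boundary found numerically in 2011, and gives the least discord needed for a given violation of the Kochen-Specker inequality attached to Peres's argument.
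\end{abstract}

\maketitle

There is more than one way for a pair of systems to defy a classical description. Their state may be entangled. Looking at one of them may destroy part of what they share, which is what quantum discord records \cite{OZ,HV}. It may also be impossible to give values to their observables without saying what else is being measured, which is contextuality \cite{KS,Peres}. These properties were found in answer to different questions, and nothing guarantees that they go together. When they do, we would like to know more than that they vanish on the same states. An experiment never returns an exact zero, so the useful question is how much of one property is guaranteed, and how much is allowed, by a given amount of another.

For two qubits, Al-Qasimi \cite{AQ} compared discord with a test of contextuality modelled on Peres's argument. Working with fixed Pauli operators, she showed that diagonal states, which have no discord, pass the test, and she exhibited discordant states that pass it as well. Al-Qasimi and James \cite{AJ26} have since optimized the test over local bases. From $10^6$ random density matrices they concluded that the optimized violation is non-zero exactly when discord is, and they found a broad scatter between the two. Jebarathinam \cite{Comment} pointed out that violating this test is weaker than Kochen-Specker contextuality, and related it to the covariance determinants studied in \cite{JS}. None of these works gives an inequality between discord and contextuality. Computable bounds on discord exist \cite{Yu}, but they involve other quantities. Here we correct the equivalence proposed in \cite{AJ26}, replace it by a two-sided inequality valid for all states, and then treat the Kochen-Specker notion too.

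Let us first recall discord. For a state $\rho$ of qubits A and B, the mutual information is $I(\rho)=S(\rho_A)+S(\rho_B)-S(\rho)$, where $S$ is the von Neumann entropy. We use natural logarithms; division by $\ln2$ gives bits. Let $\Delta_{\bv n}$ denote a measurement of $\bv n\cdot\sv$ on B whose result is not read. As in \cite{AQ}, discord is the least loss of mutual information that such a measurement causes:
\begin{equation}
D=\min_{\bv n}D_{\bv n},\qquad D_{\bv n}=I(\rho)-I(\Delta_{\bv n}\rho)=S(\rho\|\Delta_{\bv n}\rho)-S(\rho_B\|\Delta_{\bv n}\rho_B),
\label{disc}
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy. A channel on A commutes with $\Delta_{\bv n}$ and leaves $\rho_B$ alone, so by data processing it cannot increase $D_{\bv n}$. A qubit whose Bloch vector has length $r$ has entropy $\ln2-\varphi(r)$, where
\begin{equation}
\varphi(r)=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)}=\frac{r^2}{2}+\frac{r^4}{12}+\cdots,\qquad \varphi'(r)=\artanh r .
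\label{phi}
\end{equation}

The test of \cite{AQ} asks whether averages multiply as they would if each local observable carried a fixed value. For observables $A,A'$ of the first qubit and $B,B'$ of the second, it asks whether
\begin{equation}
\av{A\otimes B}\av{A'\otimes B'}=\av{A\otimes B'}\av{A'\otimes B}.
\label{test}
\end{equation}
Until we come to the Kochen-Specker inequality, we follow \cite{AQ,AJ26} and call a failure of (\ref{test}) contextuality. How does the size of this failure compare with (\ref{disc})?

To find out, write the state as
\begin{equation}
\rho=\frac14\Big(\openone+\bv a\cdot\sv\otimes\openone+\openone\otimes\bv b\cdot\sv+\sum_{i,j}T_{ij}\,\sigma_i\otimes\sigma_j\Big),
\end{equation}
and denote the Pauli operators also by $X,Y,Z$. To each observable $A$ we attach the vector $\bv v(A)$ with components $\av{A\otimes\sigma_j}$, so that $\bv v(\openone)=\bv b$ and $\bv v(\bv m\cdot\sv)=T^{\mathsf T}\bv m$. If $B=\bv k\cdot\sv$ and $B'=\bv k'\cdot\sv$, with unit vectors $\bv k$ and $\bv k'$, the two sides of (\ref{test}) differ by $[\bv v(A)\times\bv v(A')]\cdot(\bv k\times\bv k')$. The best choice of $B,B'$ therefore gives $|\bv v(A)\times\bv v(A')|$. Maximizing this over spin observables $A,A'$ yields the measure of \cite{AJ26},
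\begin{equation}
P=s_1s_2,
\end{equation}
the product of the two largest singular values of $T$.

For a Werner state, $\bv a=\bv b=0$ and $T$ is $-c$ times the unit matrix. Then $P=c^2$, which vanishes together with discord. Now take the X-states that served as counterexamples in \cite{AQ}. In our notation they are
\begin{equation}
\rho=\frac14\left(\openone+a\,Z\otimes\openone+b\,\openone\otimes Z+t\,X\otimes X\right),\qquad (|a|+|b|)^2+t^2\le1 .
\label{family}
\end{equation}
Their matrix $T$ has rank at most one, so $P=0$. No change of basis makes them contextual. Yet we will see that $D\ge b^2t^2/6$, and by symmetry the discord measured on A is at least $a^2t^2/6$. Thus $P>0$ is not equivalent to discord, whichever qubit is measured. States with $P=0$ form a set of measure zero, which explains why random sampling missed them.

What the test overlooks is the vector $\bv b$. To restore it, we let $A$ and $A'$ be any observables with spectra in $[-1,1]$, and define
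\begin{equation}
K=\max_{-\openone\le A,A'\le\openone}|\bv v(A)\times\bv v(A')|=\max\{P,L\},\qquad L=\max_{|\bv m|=1}|\bv b\times T^{\mathsf T}\bv m| .
\label{K}
\end{equation}
The second form holds because the maximum is reached at extreme points, which are the spin observables and $\pm\openone$. Clearly $0\le K\le1$. For (\ref{family}) we get $K=|bt|$. When $A'=\openone$, the operators paired in (\ref{test}) need not commute, but the four averages can still be measured separately. Our main result is that \emph{every two-qubit state satisfies}
\begin{equation}
\frac{K^2}{6}\;\le\;D\;\le\;3K^{2/3}\Big(1+\ln\frac1K\Big)^{1/3},
\label{main}
\end{equation}
\emph{where the right side is zero at $K=0$. The constant $1/6$ cannot be increased, and the right side cannot be replaced by any function of $K$ of smaller order as $K\to0$.} In particular, the measure of \cite{AJ26} obeys $D\ge P^2/6$.

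The bare statement that $K=0$ if and only if $D=0$ is a form of the criterion of Daki\'c, Vedral and Brukner \cite{DVB}. Indeed, $\bv v(A)\times\bv v(A')$ encodes the commutator of $\Tr_A[(A\otimes\openone)\rho]$ and $\Tr_A[(A'\otimes\openone)\rho]$. Such commutators have also been proposed as substitutes for discord \cite{Guo}. What is new in (\ref{main}) is the sharp comparison with the entropic quantity itself.

We begin with the lower bound. The method is to measure A and to compare second derivatives of entropies along the resulting line of states of B, in the manner of Holevo and of Fuchs and Caves \cite{Holevo,FC94}. If $\rho_A$ is pure, then $\rho$ is a product state and $K=0$, so assume $|\bv a|<1$. Fix $\bv n$, put $\delta=\sqrt{2D_{\bv n}}$, and split any vector as $\bv w=w_n\bv n+\bv w_\perp$. We have to show that $K\le\sqrt3\,\delta$.

Call an observable $E$ of A \emph{standardized} if $\av{E}=0$ and $\av{E^2}=1$. Its eigenvalues $E_+>0>E_-$ satisfy $E_+E_-=-1$. Measuring it leaves B with Bloch vector $\bv b+E_\pm\bv w$, where $\bv w=\bv v(E)$, with some probabilities $p_\pm$. This measurement is a channel on A. With $G(\bv r)=\varphi(|\bv r|)-\varphi(r_n)$, we therefore have
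\begin{equation}
\delta^2\ge2\Big[\sum_\pm p_\pm G(\bv b+E_\pm\bv w)-G(\bv b)\Big]=\int G''(s)\,d\nu(s).
\label{taylor}
\end{equation}
Here $G''(s)$ is the second derivative of $G(\bv b+s\bv w)$, and the equality is Taylor's formula. The measure $\nu$ has density $2p_+(E_+-s)$ on $[0,E_+]$ and $2p_-(s-E_-)$ on $[E_-,0]$, so its total mass is $\av{E^2}=1$.

Write $\bv r=\bv b+s\bv w$ and $r=|\bv r|$. The vectors $\bv g=\bv r\times\bv w=\bv b\times\bv w$ and $\boldsymbol\kappa=\bv n\times\bv g=w_n\bv r_\perp-r_n\bv w_\perp$ do not depend on $s$. Let $g=|\bv g|$. Differentiation gives
\begin{equation}
G''=\gamma(r)\,g^2+|\bv w|^2+\frac{(\bv r\cdot\bv w)^2}{1-r^2}-\frac{w_n^2}{1-r_n^2},\qquad
\gamma(r)=\frac{\artanh r-r}{r^3}\ge\frac13+\frac{r^2}{5}.
\end{equation}
Set $j=r_nw_n/(1-r_n^2)$ and $\bv u=\bv w_\perp+j\bv r_\perp$. Then $\bv r\cdot\bv w=\bv r_\perp\cdot\bv u+j(1-r^2)$, and substitution turns $G''$ into a sum of non-negative terms:
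\begin{equation}
G''=\gamma(r)\,g^2+|\bv u|^2+\frac{(\bv r_\perp\cdot\bv u)^2}{1-r^2},\qquad \bv u=\frac{\bv w_\perp+r_n\boldsymbol\kappa}{1-r_n^2}.
\label{hess}
\end{equation}
From this we draw three consequences for a standardized $E$:
\begin{align}
&g^2\le3\delta^2, \label{c1}\\
&|\bv w|\le\delta\quad\text{if } w_n=0, \label{c2}\\
&g^2\Big(\frac13+\frac{|\bv w|^2}{5}+\frac{|\bv b|^2}{10}\Big)\le\delta^2\quad\text{if } E_\pm=\pm1. \label{c3}
\end{align}
The first follows from $\gamma\ge1/3$. The second holds because $\bv u=\bv w$ when $w_n=0$.

For the third, we may assume $g>0$. The measure $\nu$ now has density $1-|s|$, with mean $0$ and second moment $1/6$. Using $|\bv u|\ge|\bv w_\perp+r_n\boldsymbol\kappa|$ and putting $\bv q=\bv w_\perp+b_n\boldsymbol\kappa$, we obtain
\begin{equation}
\delta^2\ge g^2\Big(\frac13+\frac{|\bv b|^2}{5}+\frac{|\bv w|^2}{30}\Big)+|\bv q|^2+\frac{w_n^2|\boldsymbol\kappa|^2}{6}.
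\end{equation}
Since $\bv g\perp\bv w$, Bessel's inequality gives $|\boldsymbol\kappa|^2=g^2-g_n^2\ge g^2w_n^2/|\bv w|^2$. Hence
\[
w_n^2|\boldsymbol\kappa|^2\ge g^2w_n^4/|\bv w|^2\ge g^2\left(|\bv w|^2-2|\bv w_\perp|^2\right),
\]
and therefore
\begin{equation}
\delta^2\ge g^2\Big(\frac13+\frac{|\bv b|^2}{5}+\frac{|\bv w|^2}{5}\Big)+|\bv q|^2-\frac{g^2|\bv w_\perp|^2}{3}.
\end{equation}
Both $\bv b\pm\bv w$ are Bloch vectors, so $g=\frac12|(\bv b+\bv w)\times(\bv b-\bv w)|\le\frac12$. Also $|\bv w_\perp|\le|\bv q|+|\bv b|g$, so $|\bv w_\perp|^2\le12|\bv q|^2+\frac{12}{11}|\bv b|^2g^2$. The subtracted term is thus at most $|\bv q|^2+|\bv b|^2g^2/11$. As $\frac15-\frac1{11}>\frac1{10}$, this proves (\ref{c3}).

We need one more fact: every standardized $E$ satisfies
\begin{equation}
|\bv v(E)|\le\sqrt{1-|\bv a|^2}.
\label{c4}
\end{equation}
For a unit vector $\bv k$, the operator $M=\Tr_B[\rho(\openone\otimes\bv k\cdot\sv)]$ lies between $-\rho_A$ and $\rho_A$. Hence $\bv k\cdot\bv v(E)=\Tr(EM)\le\|\rho_A^{1/2}E\rho_A^{1/2}\|_1$. The $2\times2$ matrix inside this norm has trace $0$ and determinant $-\det\rho_A$. Its trace norm is therefore $2\sqrt{\det\rho_A}=\sqrt{1-|\bv a|^2}$.

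The bound on $L$ is now immediate. If $A=\bv m\cdot\sv$ has mean $\mu$, then $E=(A-\mu)/\sqrt{1-\mu^2}$ is standardized, and (\ref{c1}) gives $|\bv b\times\bv v(A)|=\sqrt{1-\mu^2}\,g\le\sqrt3\,\delta$.

To bound $P$, take orthonormal vectors $\bv m_1,\bv m_2$ in the plane of two leading left singular vectors of $T$, with $\bv m_1\cdot\bv a=0$ and $\mu=\bv m_2\cdot\bv a\ge0$. Let $\eta=\sqrt{1-\mu^2}$, and define
\[
E_1=\bv m_1\cdot\sv,\qquad E_2=(\bv m_2\cdot\sv-\mu)/\eta,\qquad \bv w_i=\bv v(E_i).
\]
Every combination of $E_1$ and $E_2$ with a unit vector of coefficients is standardized. By the singular value decomposition, we can rotate $(E_1,E_2)$ into a pair $(F_1,F_2)$ for which $\bv v(F_1)$ and $\bv v(F_2)$ are orthogonal, with lengths $h_1\ge h_2$. Some unit combination $E$ has $\bv n\cdot\bv v(E)=0$, so (\ref{c2}) gives $h_2\le\delta$. From (\ref{c4}) we have $h_1\le\eta$. Consequently
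\begin{equation}
P=|\bv w_1\times(\mu\bv b+\eta\bv w_2)|\le\mu|\bv b\times\bv w_1|+\eta h_1\delta .
\end{equation}
If $\delta=0$, this vanishes by (\ref{c1}). Otherwise put $x=|\bv b\times\bv w_1|/\delta$, so that $P/\delta\le\mu x+\eta h_1$. There are two cases.

If $x\le1.71$, then $P/\delta\le\mu x+1-\mu^2\le1+x^2/4<1.7311<\sqrt3$.

If $x>1.71$, we apply (\ref{c3}) to $E_1$. It gives $|\bv w_1|^2/5+|\bv b|^2/10\le1/x^2-1/3<0.009$, so $|\bv b|<0.3$ and $|\bv w_1|^2<0.045$. Write $E_1=F_1\sin\theta+F_2\cos\theta$. Applying (\ref{c1}) to $F_1$ and using $h_2\le\delta$, we find $x\le\sqrt3|\sin\theta|+0.3$, whence $\sin^2\theta>0.66$. It follows that $|\bv w_1|^2\ge0.66\,h_1^2$ and $h_1^2<0.07$. The Cauchy-Schwarz inequality and a second use of (\ref{c3}) give
\begin{equation}
\frac{P^2}{\delta^2}\le x^2+h_1^2\le\frac{3}{1+0.39\,h_1^2}+h_1^2=3-h_1^2\Big(\frac{1.17}{1+0.39\,h_1^2}-1\Big)\le3 .
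\end{equation}
In both cases $P\le\sqrt3\,\delta$. Since $\bv n$ was arbitrary, the lower bound in (\ref{main}) is proved.

Its constant is fixed by the very states that escaped the original test. Take (\ref{family}) with $a=0$ and $b=t$, so that $K=t^2$. Measuring $X$ on B and using (\ref{phi}), we find
\begin{equation}
D\le\varphi(\sqrt2\,t)-2\varphi(t)=\frac{t^4}{6}+O(t^6).
\end{equation}
Hence $D/K^2\to1/6$ as $t\to0$.

We now turn to the upper bound. Let $\lambda$ be the greatest length of $\bv v(A)$ over $-\openone\le A\le\openone$. If $\lambda=0$, then $\rho=\rho_A\otimes\openone/2$ and $D=0$. Otherwise we make two estimates, one useful for large $\lambda$ and one for small $\lambda$.

For the first, let $\bv n$ point along a longest $\bv v(A)$, and take it as the $z$ axis of B. The operators $M_j=\Tr_B[\rho(\openone\otimes\sigma_j)]$ then obey $\|M_j\|_1=\max_A|v_j(A)|\le K/\lambda$ for $j=x,y$. By (\ref{disc}), $D_{\bv n}\le S(\Delta_{\bv n}\rho)-S(\rho)$. This difference is the Holevo quantity of the equal mixture of $\rho$ and $\rho'=(\openone\otimes Z)\rho(\openone\otimes Z)$. For any two equiprobable states, that quantity is at most $\frac{\ln2}{2}\|\rho-\rho'\|_1$ \cite{BH}. Since $\rho-\rho'=M_x\otimes X+M_y\otimes Y$, we get
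\begin{equation}
D\le\min\left\{\ln2,\ (2\ln2)\,K/\lambda\right\}.
\label{u1}
\end{equation}
This settles the case $K=0$, so from here on $K>0$.

For the second estimate, suppose $\lambda\le1/4$. Work in an eigenbasis of $\rho_A$, with eigenvalues $p_0\ge p_1$, and write $\rho$ in blocks of operators on B:
\begin{equation}
\rho=\begin{pmatrix}\tau_0&\Omega\\ \Omega^\dagger&\tau_1\end{pmatrix},\qquad \tau_i=\frac{p_i}{2}(\openone+\bv r_i\cdot\sv),\qquad \Omega=\frac14\left[\bv v(X)-i\bv v(Y)\right]\cdot\sv .
\end{equation}
Because $p_i\bv r_i=\bv v(\ket i\bra i)$, we have $|\bv r_0|\le1/2$ and $\tau_0\ge\openone/8$. Also $\Tr\,\Omega^\dagger\Omega\le\lambda^2/4$. Let $\rho^d=\tau_0\oplus\tau_1$. Dephasing A cannot lower the entropy of $\Delta_{\bv n}\rho$, so for every $\bv n$
\begin{equation}
D_{\bv n}(\rho)\le D_{\bv n}(\rho^d)+S(\rho\|\rho^d).
\label{split}
\end{equation}

The first term is at most $p_0G(\bv r_0)+p_1G(\bv r_1)$. Put $y=p_1|\bv r_1|$. Choosing $\bv n$ along $\bv r_0$ bounds this term by $p_1\varphi(|\bv r_1|)\le y$. If $y>0$, we may instead choose $\bv n$ along $\bv r_1$. Since $d\varphi/d(r^2)\le1$ for $r\le1/2$, the term is then at most $p_0|\bv r_{0\perp}|^2$. Moreover,
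\[
p_0|\bv r_{0\perp}|\,y=|p_0\bv r_0\times p_1\bv r_1|=\tfrac12|\bv v(\openone)\times\bv v(Z)|\le K/2 ,
\]
so the term is at most $K^2/y^2$. The better of the two choices gives at most $K^{2/3}$.

For the second term in (\ref{split}), introduce $\xi=\tau_0\oplus(\tau_1+\lambda^2\openone)$. We have $S(\rho\|\xi)=S(\rho\|\rho^d)+S(\rho^d\|\xi)$, and Klein's inequality gives $S(\rho^d\|\xi)\ge\Tr(\rho-\xi)$. By operator concavity, $\ln\rho$ lies below the tangent to the logarithm at $\xi$. These facts yield
\begin{align}
S(\rho\|\rho^d)&\le S(\rho\|\xi)-\Tr(\rho-\xi)\le\int_0^\infty\Tr\left\{\left[(\xi+s)^{-1}(\rho-\xi)\right]^2\right\}ds \nonumber\\
&\le\frac{\lambda^2}{2}\int_0^\infty\frac{ds}{(\frac18+s)(\lambda^2+s)}+2\lambda^2
\le4\lambda^2\Big(1+\ln\frac1{8\lambda^2}\Big)+2\lambda^2\le8\lambda^2\ln\frac1\lambda .
\end{align}
Altogether,
\begin{equation}
D\le K^{2/3}+8\lambda^2\ln(1/\lambda)\qquad\text{when }\lambda\le1/4 .
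\label{u2}
\end{equation}

To combine the estimates, let $\ell=1+\ln(1/K)$, $\Theta=K^{2/3}\ell^{1/3}$ and $\lambda_*=\frac12(K/\ell)^{1/3}$. If $\lambda_*>1/4$, then $3\Theta>3/4>\ln2\ge D$. If $\lambda\ge\lambda_*$, then (\ref{u1}) gives $D\le(4\ln2)\Theta<3\Theta$. In the remaining case, $\lambda<\lambda_*\le1/4$. The right side of (\ref{u2}) increases with $\lambda$ in this range, and $\ln(1/\lambda_*)\le\ln2+\frac23(\ell-1)\le\ell$. Hence $D\le K^{2/3}+2\Theta\le3\Theta$. This completes the proof of (\ref{main}).

The order of this bound, including its logarithm, is attained by another family of X-states:
\begin{equation}
\rho=\frac14\left[\openone+(1-2\epsilon)Z\otimes\openone+t\,X\otimes X+\epsilon\,Z\otimes Z\right],\qquad t^2=\frac{\epsilon}{\ln(1/\epsilon)},\qquad0<\epsilon\le\frac19 .
\end{equation}
These matrices are positive because $t^2\le\epsilon$. They have $K=P=t\epsilon$, so $\Theta/\epsilon\to(3/2)^{1/3}$ as $\epsilon\to0$. Since $\bv b=0$, the uncertainty relation with quantum memory \cite{Berta} reads $I(\Delta_{\bv n}\rho)+I(\Delta_{\bv n'}\rho)\le I(\rho)$ for $\bv n\perp\bv n'$. Given $\bv n$, choose such an $\bv n'$ of the form $(\cos\theta,0,\sin\theta)$. Measuring along $\bv n'$ leaves A with the equally likely Bloch vectors $\bv a_\pm=(\pm t\cos\theta,\,0,\,1-2\epsilon\pm\epsilon\sin\theta)$. For $r\ge1-3\epsilon$ we have $d\varphi/d(r^2)\ge\frac14\ln\frac1{3\epsilon}\ge\frac18\ln\frac1\epsilon$ and $\varphi''(r)\ge1/(6\epsilon)$. Applying the first estimate to the $x$ components and the second to the $z$ components, we obtain
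\begin{equation}
D_{\bv n}\ge\frac{\varphi(|\bv a_+|)+\varphi(|\bv a_-|)}{2}-\varphi(1-2\epsilon)\ge\frac{\epsilon}{8}\cos^2\theta+\frac{\epsilon}{12}\sin^2\theta\ge\frac{\epsilon}{12}.
\end{equation}
So $D/\Theta$ stays bounded away from zero as $K\to0$.

We can now answer the closing question of \cite{AQ}, about discordant states that are not contextual. By (\ref{K}) and (\ref{main}), the states with $P=0<D$ are exactly those for which $T=t\,\bv m\bv k^{\mathsf T}$, with $t\ne0$ and $\bv b\times\bv k\ne0$. Their contextuality can be exposed by a local operation that creates no discord. Measure on A the spin observable that attains $L$, and according to the result prepare A with Bloch vector $(\pm1,0,1)/\sqrt2$. The new state has $P=L/2>0$. In the other direction, no channel on A can increase $K$, because its adjoint preserves the condition $-\openone\le A\le\openone$. For any state, the largest $P$ reachable by channels on A therefore lies between $K/2$ and $K$. In other words, \emph{a state is discordant if and only if some local channel on A makes it violate the original test with commuting operators}.

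What about contextuality in the sense of Kochen and Specker? The relevant inequality for Peres's argument is that of Cabello \emph{et al.} \cite{CFRH}. With local Pauli operators in any bases, it takes the form $2+\av{X\otimes X}+\av{Z\otimes Z}-\av{Y\otimes Y}\le3$. Write its left side as $3+2V$. Then $(1+V)/2$ is the overlap of $\rho$ with a maximally entangled state, so $V\le C$ \cite{VV}, where $C$ is the concurrence \cite{Wootters}. It is thus enough to bound discord by concurrence. In 2011, Al-Qasimi and James \cite{AJ11} mapped the discord-entanglement region numerically and found mixtures of two Bell states, for which $D=\varphi(C)$, along its lower edge. We now prove this, in a stronger form: \emph{every two-qubit state satisfies}
\begin{equation}
D\ge\varphi\Big(\sqrt{|\bv b|^2+C^2}\Big)-\varphi(|\bv b|)\ge\varphi(C),
\label{horn}
\end{equation}
\emph{even if general measurements (POVMs) on B are allowed. The first bound is attained for every possible pair $(|\bv b|,C)$.}

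The second inequality holds because (\ref{phi}) is a series in $r^2$ with positive coefficients and no constant term. For the first, we may assume $|\bv b|<1$, since otherwise $\rho$ is a product state. As in \cite{KW}, purify $\rho$ by a system R. The support $\mathcal V$ of $\rho_{AR}$ is two-dimensional, and on it $\rho_{AR}$ has a Bloch vector of length $|\bv b|$. Put $\zeta^2=C^2/(1-|\bv b|^2)$.

Take two linearly independent unit vectors $\psi_0,\psi_1\in\mathcal V$, with overlap $o=|\av{\psi_0|\psi_1}|$. Let $\omega_0,\omega_1$ be their reduced states on R, and let $f=\|\sqrt{\omega_0}\sqrt{\omega_1}\|_1$ be the fidelity of these states. We claim that
\begin{equation}
f^2\ge o^2+\zeta^2(1-o^2).
\label{fid}
\end{equation}
The vector $(\ket0_B\psi_0+\ket1_B\psi_1)/\sqrt2$ is obtained from the purification by an invertible operator $N$ on B. Such an operator multiplies both $C$ and $\sqrt{\det\rho_B}$ by $|\det N|$. The new state of B has determinant $(1-o^2)/4$, so the new state of AB has concurrence $C'=\zeta\sqrt{1-o^2}$.

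There is an orthonormal basis $\{\ket i\}$ of R in which the outcome distributions of $\omega_0$ and $\omega_1$ have classical fidelity $f$ \cite{FC95}. In terms of the vectors $\alpha_i=\av{i|\psi_0}$ and $\beta_i=\av{i|\psi_1}$ of qubit A, this means $f=\sum_i\|\alpha_i\|\|\beta_i\|$. The vectors $(\alpha_i\ket0_B+\beta_i\ket1_B)/\sqrt2$ form a pure-state decomposition of the new state of AB, so $C'\le\sum_i|\det(\alpha_i,\beta_i)|$. Lagrange's identity and the triangle inequality in the plane now give
\begin{equation}
f=\sum_i\sqrt{|\av{\alpha_i|\beta_i}|^2+|\det(\alpha_i,\beta_i)|^2}\ge\sqrt{o^2+C'^2},
\end{equation}
which is (\ref{fid}). In particular, $\zeta\le1$.

For a state $\tau$ on $\mathcal V$ with Bloch vector of length $r$, define
\begin{equation}
H(\tau)=\ln2-\varphi\Big(\sqrt{\zeta^2+(1-\zeta^2)r^2}\Big).
\end{equation}
This function vanishes on pure states. We show that $H(\tau)-S(\Tr_A\tau)$ is concave, by looking at one chord of the Bloch ball at a time. The step from a fidelity to an entropy bound is related to the one in \cite{RFZ}.

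On the chord $\tau_p=(1-p)\ket{\psi_0}\bra{\psi_0}+p\ket{\psi_1}\bra{\psi_1}$, we have $1-r^2=4p(1-p)(1-o^2)$. It follows that $H(\tau_p)$ is the entropy of the mixture $\chi_p$, with the same weights, of two pure states whose overlap is $o'=\sqrt{o^2+\zeta^2(1-o^2)}$. By Uhlmann's theorem \cite{Uhlmann}, $\omega_0$ and $\omega_1$ have purifications with overlap $f$. Since $o'\le f$ by (\ref{fid}), appending ancilla states lowers this overlap to $o'$. An isometry followed by a partial trace therefore defines a channel $\mathcal N$ that sends the two pure states to $\omega_0$ and $\omega_1$. Thus
\begin{equation}
H(\tau_p)-S(\Tr_A\tau_p)=S(\chi_p)-S(\mathcal N\chi_p).
\end{equation}
The right side is concave in $p$, because a channel cannot increase the Holevo quantity of an ensemble. Every segment in the ball lies on a chord, so concavity holds throughout.

Finally, consider any POVM on B. Refining it cannot raise the average conditional entropy of A, so we may take its elements to have rank one. It then decomposes $\rho_{AR}$ into pure states in $\mathcal V$, with probabilities $p_k$. The reduced state on R of the $k$th of these has the same entropy as the conditional state $\rho_{A|k}$. Concavity gives $H(\rho_{AR})-S(\rho_R)\ge-\sum_kp_kS(\rho_{A|k})$. Since $S(\rho_R)=S(\rho)$, the loss of mutual information is
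\begin{equation}
S(\rho_B)-S(\rho)+\sum_kp_kS(\rho_{A|k})\ge S(\rho_B)-H(\rho_{AR})=\varphi\Big(\sqrt{|\bv b|^2+C^2}\Big)-\varphi(|\bv b|),
\end{equation}
which proves (\ref{horn}). Equality holds, with a measurement of $Z$, for
\begin{equation}
\rho=\frac{1+b}{2}\ket{00}\bra{00}+\frac{1-b}{2}\ket{11}\bra{11}+\frac C2\left(\ket{00}\bra{11}+\ket{11}\bra{00}\right),\qquad b^2+C^2\le1 .
\label{mc}
\end{equation}
These states cover all possible pairs, because $\zeta\le1$.

For $b=0$, the states (\ref{mc}) have $V=C$. Therefore, \emph{the least discord compatible with a Kochen-Specker violation $V\in[0,1]$ is exactly $\varphi(V)$}. The same states saturate the bound $\mathcal B\le2\sqrt{1+C^2}$ on the CHSH value $\mathcal B$ \cite{VW}. So the least two-qubit discord at a given $\mathcal B\ge2$, recently studied numerically in \cite{OMM}, is $\varphi(\sqrt{\mathcal B^2/4-1})$. These states also have $P=C$ and $D\sim P^2/2$ for small $P$, so the exponent in $D\ge P^2/6$ cannot be lowered.

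In conclusion, optimizing Peres's product test over local bases does not make it equivalent to discord, but admitting the identity as an observable does. The violation and the discord then bound each other, with the best constant on one side and the best order on the other. For Kochen-Specker contextuality in Peres's scenario, and for concurrence, the minimum of discord is an explicit function. Some questions remain. We have not optimized the factor $3$ in (\ref{main}), and we have proved its lower bound only for projective measurements. Does the constant $1/6$ persist for POVMs? If only $P$ is known, the best constant in a bound of the form $D\ge\mathrm{const}\cdot P^2$ lies between $1/6$ and $1/2$. What is its value?

\end{document}
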